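\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\KL}{\mathrm{KL}}

\title{Universal summary statistics for Bayesian model choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Approximate Bayesian computation (ABC) compares models through a summary statistic, and the resulting Bayes factor may be unrelated to the one based on the whole sample. We show that this can be avoided knowing only the dimensions $p_1$ and $p_2$ of the models. For independent observations from regular models, or from analytic models that may be singular and non-identifiable, take as summary the averages of $p_1+p_2+1$ random functions. For almost every draw, the ABC and exact log Bayes factors differ by $O_P(1)$ whenever both models contain the true distribution, and both select the right model exponentially fast when only one does. There are pairs of models for which ABC is inconsistent with every choice of $p_1+p_2$ averages. If the number of averages grows, however slowly, the posterior model probabilities given the summary converge to the exact ones. This remains true when both models are wrong, unless they are tied in Kullback--Leibler divergence.
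\end{abstract}

\section{Introduction}

\subsection{Summary statistics and the exact Bayes factor}

ABC model choice simulates data sets $\bz$ from the prior predictive distributions of two models $\M_1$ and $\M_2$. It accepts those whose summary $T(\bz)$ lies within a tolerance $\epsilon$ of the observed summary $T(\by)$. The ratio $B^T_{12}$ of the two acceptance probabilities is then used in place of the Bayes factor $B_{12}$, which cannot be computed. At zero tolerance the two agree if $T$ is sufficient across models, which can be arranged in exponential families \citep{grelaud,didelot}. \citet{robert} showed that in general they can be arbitrarily far apart, and that $B^T_{12}$ need not select the true model.

\citet{marin} found when a given statistic leads to consistent model choice. Under their assumptions, a model that cannot reproduce the limit of $T(\by)$ is rejected. If both models can reproduce it, the comparison is decided by effective dimensions that depend on $T$. Their analysis does not construct a suitable $T$, does not relate $B^T_{12}$ to $B_{12}$, and excludes the case where neither model reproduces the limit. This leaves the main question of \citet{robert} open: \emph{can a low-dimensional summary, chosen without access to the likelihoods, give the answer of the exact Bayes factor?}

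Later work has approached the question from several sides. The exact posterior model probability is itself a sufficient statistic for model choice, which motivates learning summaries or classifiers from simulations \citep{prangle,pudlo}. Validity then rests on the quality of what is learned. The asymptotic theory of ABC estimation \citep{frazier18,li,frazier20} takes the summary as given. \citet{grazian} proves consistency of model choice by Wasserstein ABC when the wrong models are separated from the truth.

The closest work to ours is on random features. \citet{shalizi} proposed summarising the data by $2p+1$ random averages for a model with $p$ parameters. \citet{wsa,wsb,wsc} proved, for identifiable analytic models including time series, that these averages identify the parameter and give consistent estimators and posteriors. Their results belong to a line of generic injectivity theorems \citep{sauer,sontag,amir}. We take the idea of a random summary from this work. However, injectivity does not control a Bayes factor, as Example~\ref{ex:signs} below shows.

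In this paper we answer the question positively for independent observations from regular or analytic models with compact parameter sets.
\begin{itemize}
\item[--] With $p_1+p_2+1$ random averages, $B^T_{12}$ is consistent exactly when $B_{12}$ is. When both models contain the truth, $\log(B^T_{12}/B_{12})$ has exponential tails, uniformly in the sample size (Theorem~\ref{thm:main}).
\item[--] As the number of averages grows, this log ratio vanishes. The exact posterior probabilities are recovered, also when both models are wrong and one is closer to the truth (Theorem~\ref{thm:exact} and Corollary~\ref{cor:prob}).
\item[--] The number $p_1+p_2+1$ cannot be reduced, even if the averages are designed with full knowledge of the models (Theorem~\ref{thm:lower}).
\end{itemize}
The analytic class requires neither identifiability nor an invertible Fisher information. This matters because latent variable models are often singular precisely where they meet a smaller model \citep{watanabe,drton}.

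\subsection{Identifying statistics}

It is tempting to think that a statistic whose mean determines the distribution is adequate for model choice. Such a statistic can reverse the conclusion.

\begin{example}\label{ex:signs}
An observation consists of seven independent signs $x_1,\dots,x_7\in\{-1,1\}$. The first has mean $m_1$, the next three have mean $m_2$, and the last three have mean $m_3$. Model $\M_1$ sets $m_2=m_3=0$ and model $\M_2$ sets $m_1=0$. The free parameters have independent uniform priors on $[-1/2,1/2]$. Let $T$ be the sample average of
\[
(x_1,\;x_2x_3x_4,\;x_5x_6x_7).
\]
Its mean $(m_1,m_2^3,m_3^3)$ identifies every distribution in either model.

Suppose that the true means are all zero. The exact Bayes factor $B_{12}$ is of order $n^{1/2}$ and selects the model with one parameter. With tolerance $n^{-1/2}$, the acceptance probabilities are of orders $n^{-1/2}$ under $\M_1$ and $n^{-1/3}$ under $\M_2$ (see Appendix 5). Hence $B^T_{12}$ is of order $n^{-1/6}$ and selects the model with two parameters. \hfill$\blacktriangleleft$
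\end{example}

In this example, distributions at distance $t$ from the truth can have mean summaries at distance only $t^3$ from the true mean. The summary has to preserve distances up to a constant factor, and our geometric result is that random averages do so even at singular points.

Section~\ref{sec:theory} states the assumptions and results. Section~\ref{sec:ill} applies them to three examples, one from population genetics. Section~\ref{sec:practice} treats the algorithm with finitely many simulations, and Section~\ref{sec:disc} discusses what remains open. The longer proofs are in the appendices.

\section{Recovering Bayes factors from summary statistics}\label{sec:theory}

The observations $\by=(y_1,\dots,y_n)$ are independent with law $P_0$ on a standard Borel space $\Y$. The symbols $\P$ and $\E$ refer to $\by\sim P_0^n$. For $i=1,2$, model $\M_i=\{P_{i,\theta}:\theta\in\Theta_i\subset\R^{p_i}\}$ has prior $\pi_i$ and prior predictive distribution $\Lambda_i=\int P_{i,\theta}^n\,\pi_i(\mathrm{d}\theta)$. The models have equal prior probabilities. We drop the index $i$ when only one model is involved. All laws on $\Y$ have densities with respect to a probability measure $\nu$, written $q_\theta$ and $q_0$.

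For a bounded function $f=(f_1,\dots,f_d):\Y\to\R^d$, put
\[
T(\by)=\frac1n\sum_{j=1}^n f(y_j),\qquad \mu_i(\theta)=\int f\dd P_{i,\theta},\qquad \mu_0=\int f\dd P_0 .
\]
For a tolerance $\epsilon_n>0$, the ABC Bayes factor is
\[
B^T_{12}=\alpha_1/\alpha_2,\qquad \alpha_i=\Lambda_i\{\bz:|T(\bz)-T(\by)|\le\epsilon_n\}.
\]
For $\epsilon_n=0$, it is the ratio of the densities of $T$ under $\Lambda_1$ and $\Lambda_2$ at $T(\by)$, which is the quantity studied by \citet{marin}.

One notation covers these two cases and the exact Bayes factor. For a finite measure $\Lambda\ll\nu^n$, let
\begin{equation}\label{eq:Z}
Z(\Lambda)=\int\frac{\mathrm{d}\Lambda}{\mathrm{d}\nu^n}\dd K_{\by}\Bigm/\int\frac{\mathrm{d}P_0^n}{\mathrm{d}\nu^n}\dd K_{\by},
\end{equation}
where $K_{\by}$ is defined as follows.
\begin{itemize}
\item[--] If $\epsilon_n>0$, it is the restriction of $\nu^n$ to $\{\bz:|T(\bz)-T(\by)|\le\epsilon_n\}$.
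\item[--] If $\epsilon_n=0$, it is the conditional law $\nu^n(\,\cdot\mid S=S(\by))$. Here $S$ is $T$, or any statistic with values in a standard Borel space from which $T$ can be computed.
\end{itemize}
The denominator is positive $\P$-almost surely. We write $Z^*$ for the case $S(\by)=\by$, and set $Z_i=Z(\Lambda_i)$ and $Z_i^*=Z^*(\Lambda_i)$. Then
\[
B^T_{12}=Z_1/Z_2,\qquad B_{12}=Z_1^*/Z_2^* .
\]
The ABC posterior within $\M_i$ has density $Z(P^n_{i,\theta})/Z_i$ with respect to $\pi_i$, and the exact posterior has density $Z^*(P^n_{i,\theta})/Z_i^*$. In the probability bounds below, samples for which a ratio is undefined belong to the exceptional event.

\subsection{Assumptions and order of the marginal likelihoods}\label{sec:assump}

We write $\|\sigma\|$ for the total mass of $|\sigma|$, and $h(P,P')=\|\sqrt q-\sqrt{q'}\|_{L^2(\nu)}$ for the Hellinger distance. Positive constants $c$ and $C$ may change from line to line. They may depend on the models, the priors, $f$, $P_0$ and $\sup_n\sqrt n\,\epsilon_n$, but not on $n$ or $S$. The relation $a\asymp a'$ means $ca\le a'\le Ca$.

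We consider two classes of models.
\begin{itemize}
\item[--] A model is \emph{analytic} if every $\theta_*\in\Theta$ has an open neighbourhood $U\subset\R^p$ and a map $\rho:U\to L^2(P_{\theta_*})$, given by an absolutely convergent power series, such that $\mathrm{d}P_\theta=\rho(\theta)\dd P_{\theta_*}$ for $\theta\in U\cap\Theta$.
\item[--] A model is \emph{regular} if at every $\theta\in\Theta$ there is a score $\ell_\theta\in L^2(P_\theta)^p$, with invertible information matrix, such that
\[
\big\|\sqrt{q_{\theta'}}-\sqrt{q_\theta}-\tfrac12(\theta'-\theta)^\top\ell_\theta\sqrt{q_\theta}\big\|_{L^2(\nu)}=o(|\theta'-\theta|)\quad\text{as }\theta'\to\theta\text{ in }\Theta,
\]
and if $\theta\mapsto\dot q_\theta=\ell_\theta q_\theta$ is Lipschitz into $L^1(\nu)^p$.
\end{itemize}
A single distribution is a model of both kinds, with $p=0$. Our assumptions are the following.

\begin{enumerate}
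\item[\textbf{A1}] Each $\Theta_i$ is a compact convex polytope with non-empty interior in $\R^{p_i}$, or a point if $p_i=0$. The density of $\pi_i$ is bounded away from zero and infinity on $\Theta_i$.
\item[\textbf{A2}] The two models are both analytic or both regular.
\item[\textbf{A3}] The functions $f_j$ are drawn once, independently of the data, as
\[
f_j=\sum_{k\ge1}2^{-k}\gamma_{jk}\,\phi_k,\qquad \gamma_{jk}\ \text{independent }\mathcal N(0,1).
\]
The fixed functions $\phi_k:\Y\to[-1,1]$ are such that, for every finite measure on $\Y$, every bounded measurable function is the almost everywhere limit of a uniformly bounded sequence in their linear span.
\end{enumerate}
The $\phi_k$ depend only on the sample space. On $\R^m$ one can take sines and cosines with rational frequencies. On a countable space one can take indicators of points, and in general the indicators of a countable algebra that generates the $\sigma$-field.

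For a given model, put $h(\theta)=h(P_\theta,P_0)$ and
\[
V(r)=\pi\{\theta:h(\theta)\le r\},\qquad V_n=V(n^{-1/2}).
\]
The first lemma describes a model near one of its points. It is proved in Appendix 1.

\begin{lemma}\label{lem:geom}
Under (A1) and (A2), let $P_0\in\M$.
\begin{enumerate}
\item[(a)] $V(r)\ge cr^p$ for $r\le1$. For some $\kappa\ge1$, $V(tr)\le Ct^\kappa V(r)$ for all $t\ge1$ and $r>0$.
\item[(b)] $h(\theta)\le C\|P_\theta-P_0\|$ for all $\theta\in\Theta$.
\item[(c)] There are a compact set $\mathcal S\subset L^2(P_0)$ of functions with mean zero, and elements $s_\theta\in\mathcal S$, such that, uniformly as $h(\theta)\to0$,
\[
\big\|\sqrt{q_\theta}-\sqrt{q_0}-\tfrac12h(\theta)s_\theta\sqrt{q_0}\big\|_{L^2(\nu)}=o(h(\theta)).
\]
\end{enumerate}
\end{lemma}

The $s_\theta$ are generalised scores in the spirit of \citet{liu}. In a singular model they may span an infinite-dimensional space.

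We call $f$ \emph{faithful to $\M$ at $P_0$} if, for some $c_0>0$,
\begin{equation}\label{eq:faithful}
|\mu(\theta)-\mu_0|\ge c_0\,h(P_\theta,P_0)\qquad\text{for all }\theta\in\Theta .
\end{equation}
The next lemma, proved in Appendix 2, shows that a faithful summary gives the marginal likelihood its correct order. It applies to every version of \eqref{eq:Z}, and in particular to $Z^*$.

\begin{lemma}\label{lem:marg}
Under (A1) and (A2), let $f$ be bounded and $\sup_n\sqrt n\,\epsilon_n<\infty$. Let $V_n$ refer to model $\M_i$. The following hold for all $n\ge1$ and $u\ge0$.
\begin{enumerate}
\item[(a)] If $P_0\in\M_i$, then $\P(Z_i<e^{-u}V_n)\le Ce^{-cu}$.
\item[(b)] If $P_0\in\M_i$ and $f$ is faithful to $\M_i$ at $P_0$, then $\P(Z_i>e^{u}V_n)\le Ce^{-cu}$.
\item[(c)] If $P_0\notin\M_i$ and $f$ is faithful to $\M_i$ at $P_0$, then $\P(Z_i>e^{-cn})\le Ce^{-cn}$.
\end{enumerate}
\end{lemma}

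This is the counterpart of Lemma 1 of \citet{marin}, with two differences. The normalisation $V_n$ does not depend on the summary, and no assumption is made on the density of $T$. It remains to produce faithful summaries, which is done in Appendix 3.

\begin{lemma}\label{lem:generic}
Under (A1)--(A3), let $d\ge p_1+p_2+1$. Almost surely, $f$ is faithful to $\M_1$ at every point of $\M_2$, and faithful to $\M_2$ at every point of $\M_1$.
\end{lemma}

The proof shows that the differences $P_{1,\theta}-P_{2,\theta'}$, together with the limiting directions that arise where the models meet, are described by $p_1+p_2$ parameters. The kernel of $p_1+p_2+1$ random linear functionals avoids such a set. Generic projection away from secant directions is used by \citet{birbrair} to embed semialgebraic subsets of Euclidean space in a bi-Lipschitz way. Here the directions lie in an infinite-dimensional space of measures. We parametrise them by resolution of singularities, following the treatment of log likelihood ratios by \citet{watanabe}.

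\subsection{Agreement of the Bayes factors}\label{sec:agree}

We can now state the main result. Its null set of exceptional draws of $f$ is the same for all true distributions, priors and tolerances.

\begin{theorem}\label{thm:main}
Under (A1)--(A3), let $d\ge p_1+p_2+1$. For almost every $f$, the following hold for every $P_0\in\M_1\cup\M_2$ and all tolerances $\epsilon_n\ge0$ with $\sup_n\sqrt n\,\epsilon_n<\infty$.
\begin{enumerate}
\item[(a)] If $P_0\in\M_1\cap\M_2$, then for all $n\ge1$ and $u\ge0$,
\[
\P\big(|\log B^T_{12}-\log B_{12}|>u\big)\le Ce^{-cu}.
\]
\item[(b)] If $P_0\in\M_1\setminus\M_2$, then for all $n\ge1$,
\[
\P\big(\min(B^T_{12},B_{12})<e^{cn}\big)\le Ce^{-cn},
\]
and symmetrically if $P_0\in\M_2\setminus\M_1$.
\end{enumerate}
For a single $P_0$ fixed before $f$ is drawn, $d\ge\max(p_1,p_2)+1$ suffices.
\end{theorem}

\begin{proof}
Take $f$ as in Lemma~\ref{lem:generic}. In case (a), $f$ is faithful to both models at $P_0$. By Lemma~\ref{lem:marg}(a,b), both $\log Z_i$ and $\log Z_i^*$ are within $u/4$ of the same number $\log V_n$, outside an event of probability $Ce^{-cu}$. Applying this for $i=1,2$ gives the claim.

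In case (b), $f$ is faithful to $\M_2$ at $P_0$. By Lemma~\ref{lem:marg}(c), $\max(Z_2,Z_2^*)\le e^{-c_1n}$ for some $c_1>0$, outside an event of exponentially small probability. Lemmas~\ref{lem:geom}(a) and~\ref{lem:marg}(a) give $\min(Z_1,Z_1^*)\ge cn^{-p_1/2}e^{-c_1n/3}$ outside another such event. Both Bayes factors then exceed $e^{c_1n/3}$ for large $n$, and small $n$ are absorbed in $C$.

For the last statement, apply Lemma~\ref{lem:generic} to the pairs $(\M_i,\{P_0\})$ and argue in the same way.
\end{proof}

In particular, $B^T_{12}$ tends in probability to infinity, or to zero, exactly when $B_{12}$ does. Case (a) includes a true null hypothesis in a nested comparison. There the summary reproduces the complexity penalty of the exact Bayes factor, although that penalty is not known to the user. Since $S$ is arbitrary, further statistics of any kind can be appended to $T$ at zero tolerance without affecting the result.

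We now remove the remaining bounded error. Take $\epsilon_n=b/\sqrt n$ with $b\ge0$. Call a random quantity $\Delta$, depending on $n$, $d$ and $b$, \emph{negligible} if it has the following two properties.
\begin{itemize}
\item[--] For every $\eta>0$ and every large enough $d$, there is $b_0>0$ such that $\limsup_n\P(|\Delta|>\eta)\le\eta$ for each $b\in[0,b_0]$.
\item[--] When $b=0$, $\Delta\to0$ in probability along every sequence $d=d_n\to\infty$.
\end{itemize}

\begin{theorem}\label{thm:exact}
Under (A1)--(A3), the following hold for almost every sequence $f_1,f_2,\dots$ and every $P_0$.
\begin{enumerate}
\item[(a)] If $P_0\in\M_i$, then $Z_i/Z_i^*-1$ is negligible. So is the total variation distance between the ABC posterior and the exact posterior on $\Theta_i$.
\item[(b)] Let $K_i=\inf_\theta\KL(P_0,P_{i,\theta})$, and suppose that
\begin{equation}\label{eq:KL}
K_i<\infty,\qquad\pi_i\{\theta:\KL(P_0,P_{i,\theta})<K_i+\eta\}>0\quad\text{for all }\eta>0.
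\end{equation}
Then $n^{-1}\log Z_i+K_i$ is negligible, and $n^{-1}\log Z_i^*\to-K_i$ in probability.
\end{enumerate}
\end{theorem}

The proof is in Appendix 4. That ever richer auxiliary statistics can restore efficiency is known in regular estimation problems; see, for example, \citet{nickl}. Theorem~\ref{thm:exact} concerns the marginal likelihood and the whole posterior, it includes singular models, and the number of statistics needed for a given accuracy does not grow with $n$.

\begin{corollary}\label{cor:prob}
Under (A1)--(A3), suppose that $P_0\in\M_1\cup\M_2$, or that \eqref{eq:KL} holds for both models with $K_1\ne K_2$. Then, for almost every sequence $f_1,f_2,\dots$, the error in the posterior probability of $\M_1$,
\[
\frac{B^T_{12}}{1+B^T_{12}}-\frac{B_{12}}{1+B_{12}},
\]
is negligible.
\end{corollary}

\begin{proof}
If $P_0$ lies in both models, $B^T_{12}/B_{12}-1$ is negligible by Theorem~\ref{thm:exact}(a). If it lies in exactly one, apply Theorem~\ref{thm:main}(b). In the last case, Theorem~\ref{thm:exact}(b) shows that both $n^{-1}\log B^T_{12}$ and $n^{-1}\log B_{12}$ differ negligibly from $K_2-K_1\ne0$.
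\end{proof}

\subsection{The number of statistics}\label{sec:number}

The dimension in Theorem~\ref{thm:main} cannot be reduced by choosing $f$ with care.

\begin{theorem}\label{thm:lower}
For all $p_1\ge0$ and $p_2\ge1$, there are disjoint analytic models of dimensions $p_1$ and $p_2$ on a finite space $\Y$, satisfying (A1), with the following property. Let $d\le p_1+p_2$, let $f:\Y\to\R^d$ be arbitrary, and let $\epsilon_n=b/\sqrt n$ with $b>0$. Then there are $P\in\M_1$, $P'\in\M_2$ and a deterministic sequence $a_n=O(\log n)$ such that
\[
\log B^T_{12}=a_n+O_P(1)\qquad\text{both when }P_0=P\text{ and when }P_0=P'.
\]
\end{theorem}

ABC is therefore inconsistent under at least one of these two distributions. The exact Bayes factor is exponentially consistent under both, by Theorem~\ref{thm:main}(b). When $p_1=0$, $P$ is the only element of $\M_1$, so the bound for a single $P_0$ in Theorem~\ref{thm:main} cannot be lowered in general either. The models, constructed in Appendix 5, are two linked spheres in a probability simplex. A positive tolerance is needed here. On a finite space, a single function with rationally independent values encodes the whole frequency table in the digits of its average.

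\subsection{About the assumptions (A1)--(A3)}\label{sec:about}

Assumption (A1) covers the uniform priors on boxes that are customary in ABC, as well as simplices of weights and ordered divergence times. The true parameter may lie on the boundary.

Analyticity in (A2) can be checked without the likelihood of the observed data. Suppose that a latent variable $x$ follows an analytic model and that $y$ is generated from $x$ by a mechanism free of $\theta$. The density ratio for $y$ is the conditional expectation under $\theta_*$ of the density ratio for $x$. Conditional expectation is a bounded linear map on $L^2$, so \emph{the model for $y$ is analytic}. For the latent model, it is enough that the density ratio extends holomorphically, for each $x$, to a complex neighbourhood of $\theta_*$ on which its $L^2$ norm is bounded. Cauchy's formula then gives the power series. This applies to exponential families whose natural parameter is an analytic function of $\theta$ with values in the interior of its domain. Hiding variables often creates singularities, which the analytic class allows.

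The series in (A3) can be truncated in Theorem~\ref{thm:main}. Changing $f$ by $\delta$ in the uniform norm changes $\mu(\theta)-\mu_0$ by at most $2\delta h(\theta)$, so \eqref{eq:faithful} at a given $P_0$ survives any sufficiently long truncation.

\section{Illustrations}\label{sec:ill}

\subsection{Gaussian and Laplace location models}

\citet{marin} compare Gaussian and Laplace location models with unit variance. They show that the sample mean, median and variance together fail to discriminate between them. Give the location parameters uniform priors on compact intervals. Both families are differentiable in quadratic mean \citep[Section 7.2]{vdv}. The derivative of each density has bounded variation, so its translates form a Lipschitz curve in $L^1$. The models are thus regular, and they are disjoint. By Theorem~\ref{thm:main}, three random averages select the true model exponentially fast, whatever the true location.

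\subsection{Mixture distributions}

Consider mixtures of $k$ and of $k+1$ Gaussian distributions on $\R^m$ with identity covariance. The weights range over a closed simplex and the centres over a box. Let $\varphi$ be the standard Gaussian density. At any $\theta_*$, choose a component with weight $w_*>0$ and centre $\xi_*$, so that $q_{\theta_*}\ge w_*\varphi(\cdot-\xi_*)$. Then $\varphi(\cdot-\xi)/q_{\theta_*}$ has locally bounded $L^2(P_{\theta_*})$ norm for complex $\xi$. Both models are therefore analytic, and Theorem~\ref{thm:main} applies with $d=(2k+1)(m+1)-1$. No separation of the centres and no lower bound on the weights is needed.

For an explicit case, let $\M_1=\{\mathcal N(0,1)\}$ be true, and let $\M_2$ consist of the laws
\[
(1-w)\mathcal N(0,1)+w\mathcal N(\xi,1),\qquad (w,\xi)\in[0,1]\times[-1,1].
\]
Here $\|\rho-1\|^2_{L^2(P_0)}=w^2(e^{\xi^2}-1)$, so $h\asymp w|\xi|$ by \eqref{eq:equiv} below. Hence $V(r)\asymp r\log(1/r)$ for small $r$, and $B_{12}$ is of order $\sqrt n/\log n$. Three random averages reproduce this order, including the logarithm. Such a rate is outside the prior mass condition of \citet{marin}, which requires a pure power.

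\subsection{Population genetics}

In the genetic example of \citet{marin}, the observations are independent microsatellite loci. The two models are different divergence histories of three populations. The only parameter is the mutation rate $\theta$, which lies in a compact interval of positive numbers.

At each locus, a genealogy is drawn from a law free of $\theta$. Its total length $L$ has a finite exponential moment. The number $J$ of mutations is Poisson with mean $\theta L$, and the rest of the simulation does not involve $\theta$. The latent density ratio is $(\theta/\theta_*)^Je^{-(\theta-\theta_*)L}$. For complex $\theta$, its squared modulus has expectation
\[
\E_{\theta_*}\exp\{L|\theta-\theta_*|^2/\theta_*\},
\]
which is bounded near $\theta_*$. By Section~\ref{sec:about}, both models are analytic. Three random functions of the genotypes at a locus therefore suffice for Theorem~\ref{thm:main}, and Corollary~\ref{cor:prob} applies. No moment of a genetic distance has to be derived.

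\section{A practical procedure}\label{sec:practice}

The results justify the following rejection algorithm. Draw $f$ as in (A3) and fix $b>0$. Simulate $L_n$ data sets from each prior predictive distribution, and accept those with $|T(\bz)-T(\by)|\le b/\sqrt n$. Report the fraction $\hat\pi$ of accepted data sets that come from $\M_1$.

\begin{corollary}\label{cor:cost}
Under (A1)--(A3), let $L_n/n^{\max(p_1,p_2)/2}\to\infty$. For almost every sequence $f_1,f_2,\dots$, every $P_0\in\M_1\cup\M_2$ and every $\eta>0$, there are $d$ and $b>0$, not depending on $n$, such that
\[
\Big|\hat\pi-\frac{B_{12}}{1+B_{12}}\Big|\le\eta
\]
with probability at least $1-\eta$ for all large $n$.
\end{corollary}

\begin{proof}
By Corollary~\ref{cor:prob}, it is enough to show that $\hat\pi-\alpha_1/(\alpha_1+\alpha_2)\to0$ in probability for fixed $d$ and $b$. Let $G_n$ be the law of $t_n=\sqrt n\,(T(\by)-\mu_0)$, and let $B(t,b)$ be the closed ball of centre $t$ and radius $b$. Then $\alpha_i=Z_i\,G_n(B(t_n,b))$.

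The sequence $t_n$ is tight, and any ball splits into finitely many cells of diameter at most $b$. If $G_n(B(t_n,b))<\delta$, then the cell containing $t_n$ has probability less than $\delta$. So $G_n(B(t_n,b))$ is bounded away from zero in probability. Lemmas~\ref{lem:geom}(a) and~\ref{lem:marg}(a) now give $L_n(\alpha_1+\alpha_2)\to\infty$ in probability. Given $\by$, each acceptance count divided by $L_n(\alpha_1+\alpha_2)$ has mean $\alpha_i/(\alpha_1+\alpha_2)$ and variance at most $1/\{L_n(\alpha_1+\alpha_2)\}$. The claim follows.
\end{proof}

The exponent of $n$ in this simulation budget does not depend on $d$. The constant in the acceptance rate does, and it can deteriorate quickly as $d$ increases or $b$ decreases.

\section{Discussion}\label{sec:disc}

For the models considered here, the failure of ABC model choice described by \citet{robert} can be removed by drawing the summary at random. With $p_1+p_2+1$ averages it occurs only for a null set of draws, and with fewer it may be unavoidable. With more averages, ABC approaches the exact posterior probabilities.

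Several limits should be kept in mind. The constants in Theorem~\ref{thm:main} depend on $P_0$ and on the draw of $f$, and we do not bound them numerically. Theorem~\ref{thm:exact} gives no rate in $d$. Its proof shows that the relevant quantity is the distance from the generalised scores to the span of the $f_j$, so well-chosen or learned functions should need a smaller $d$. When both models are wrong, the acceptance probabilities are exponentially small, and our result concerns the target of the algorithm and not its cost. We do not treat two wrong models with $K_1=K_2$, or unbounded parameter sets.

Independence enters Theorem~\ref{thm:main} only through inequalities \eqref{eq:prod} and \eqref{eq:hoeff} below. Establishing analogues of these inequalities for averages over blocks of consecutive observations is a natural route to time series.

\appendix

\section*{Appendix 1: Proof of Lemma \ref{lem:geom}}

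Throughout the appendices we use the standard inequalities $h^2(P,P')\le\|P-P'\|\le2h(P,P')$ and
\begin{equation}\label{eq:prod}
\|P^n-P'^{\,n}\|\le2\sqrt n\,h(P,P').
\end{equation}

We also use resolution of singularities \citep{hironaka} in the following form (\citealp{atiyah}; \citealp[Theorem 2.3]{watanabe}). \emph{Let $F$ be real analytic and not identically zero near $x_*\in\R^k$. There are an open neighbourhood $O$ of $x_*$, a $k$-dimensional real analytic manifold $\widetilde O$ and a proper analytic map $g:\widetilde O\to O$ with two properties. The map $g$ is an analytic isomorphism from $\{F\circ g\ne0\}$ onto $O\cap\{F\ne0\}$. Every point of $\widetilde O$ is the origin of local coordinates in which $F\circ g$ and $\det g'$ are monomials times nowhere vanishing analytic functions.}

Below, $u^a=\prod_ju_j^{a_j}$ for a vector $a$ of non-negative integers.

\begin{lemma}\label{lem:charts}
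Let $\Theta\subset\R^k$, $k\ge1$, be a polytope as in (A1), and let $x_*\in\Theta$. Let $\Phi$ be an analytic map from a neighbourhood $U$ of $x_*$ to a real Hilbert space, not identically zero near $x_*$. There are finitely many analytic maps $g:[0,1]^k\to\Theta\cap U$, injective on $(0,1)^k$, whose images cover a neighbourhood of $x_*$ in $\Theta$. For each of them,
\[
\Phi(g(u))=u^a\,\Psi(u),\qquad|\det g'(u)|\asymp u^e,
\]
for some exponent vectors $a,e$ and some analytic map $\Psi$ that vanishes nowhere on $[0,1]^k$.
\end{lemma}

\begin{proof}
Write $\Theta=\{l_1\ge0,\dots,l_m\ge0\}$ with non-constant affine functions $l_j$, and resolve $F=\|\Phi\|^2\prod_jl_j$. Convergent power series have unique factorisation, so in the local coordinates each factor of $F\circ g$ is a monomial times a nowhere vanishing function. The factor $\|\Phi\circ g\|^2$ is non-negative, so it equals $u^{2a}$ times a positive function.

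For any vector $v$, the analytic function $\langle\Phi\circ g,v\rangle$ is bounded by a multiple of $|u^a|$. Its Taylor coefficient of $u^{a'}$ therefore vanishes unless $a'\ge a$ coordinatewise. Thus $\Phi\circ g=u^a\Psi$ near the origin, with $\Psi$ analytic and $\|\Psi\|>0$. After shrinking and rescaling, all these representations hold on a neighbourhood of $[-1,1]^k$.

Let $O'\subset O$ be a compact neighbourhood of $x_*$. By properness, finitely many such cubes cover $g^{-1}(O')$. On each open orthant of a cube, $F\circ g\ne0$, so $g$ is injective and each $l_j\circ g$ has constant sign. Keep the orthants on which all these signs are positive, and reflect them onto $(0,1)^k$. The images of their closures form a compact subset of $\Theta$. This set contains almost every point of $\Theta\cap O'$, because $\{F=0\}$ and the images of the coordinate hyperplanes are null. Since $\Theta$ is the closure of its interior, the set contains $\Theta\cap\operatorname{int}O'$.
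\end{proof}

We turn to Lemma~\ref{lem:geom}, which is trivial when $p=0$. In both classes, $\theta\mapsto P_\theta$ is Lipschitz in total variation. For analytic models this is immediate. For regular models, multiplying the defining expansion by $\sqrt{q_{\theta'}}+\sqrt{q_\theta}$ shows that $q_\theta$ has derivative $\dot q_\theta$ in $L^1$, and this derivative is bounded. Integrating it also shows that $\ell_\theta$ has mean zero.

The set $\Theta_0=\{\theta:P_\theta=P_0\}$ is compact. Outside any neighbourhood of it, both $h(\theta)$ and $\|P_\theta-P_0\|$ are bounded below. It therefore suffices to work near $\Theta_0$. For the second claim of (a), it suffices to prove that $V(2r)\le CV(r)$ for small $r$. This extends to all $r$ because $0<V\le1$, and can then be iterated.

\emph{Regular models.} Near $\theta_*\in\Theta_0$ we have $h(\theta)\asymp|\theta-\theta_*|\asymp\|P_\theta-P_0\|$, because $v^\top\ell_{\theta_*}\ne0$ for $v\ne0$. Hence $\Theta_0$ is finite, (b) holds, and $V(r)\asymp r^p$ for small $r$. For (c), take $s_\theta=(\theta-\theta_*)^\top\ell_{\theta_*}/h(\theta)$, and $s_\theta=0$ on $\Theta_0$. These functions are bounded in a finite-dimensional space.

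\emph{Analytic models.} Near $\theta_*\in\Theta_0$, put $\Phi=\rho-1$. Since $|\sqrt x-1|\le|x-1|$, we have $h(\theta)\le\|\Phi(\theta)\|_{L^2(P_0)}\le C|\theta-\theta_*|$. This gives $V(r)\ge cr^p$. If $\Phi$ vanishes identically near $\theta_*$, then $V$ is bounded below, so (a) holds, and (b) and (c) are trivial near $\theta_*$. Near the other points of $\Theta_0$, use Lemma~\ref{lem:charts}. By compactness, finitely many charts are enough. For $\theta=g(u)$,
\[
u^a\|\Psi(u)\|_{L^1(P_0)}=\|P_\theta-P_0\|\le2h(\theta)\le2u^a\|\Psi(u)\|_{L^2(P_0)} .
\]
Both norms of $\Psi$ are continuous and positive on the cube. Hence
\begin{equation}\label{eq:equiv}
h(\theta)\asymp\|P_\theta-P_0\|\asymp\|\rho(\theta)-1\|_{L^2(P_0)}\asymp u^a,
\end{equation}
which proves (b).

For (a), we may assume that the charts cover a neighbourhood of $\Theta_0$. Let
\[
I(r)=\sum_{\text{charts}}\int_{[0,1]^p}\one\{u^a\le r\}\,u^e\dd u .
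\]
By (A1), \eqref{eq:equiv} and a change of variables, $cI(cr)\le V(r)\le CI(Cr)$ for small $r$. Charts with $a=0$ contribute nothing to $I(2r)$ when $r<1/2$. In any other chart, halve a coordinate $u_j$ with $a_j\ge1$. This maps $\{u^a\le2r\}$ into $\{u^a\le r\}$ and multiplies the measure $u^e\mathrm{d}u$ by $2^{-e_j-1}$. So $I(2r)\le CI(r)$, and the same follows for $V$.

For (c), take $s_\theta=\Phi(\theta)/h(\theta)$, and $s_\theta=0$ on $\Theta_0$. These functions have mean zero. By \eqref{eq:equiv}, they lie in the finite union of the compact sets $\{t\Psi(u):0\le t\le C,\ u\in[0,1]^p\}$. For $x\ge-1$,
\[
|\sqrt{1+x}-1-x/2|=\tfrac12(\sqrt{1+x}-1)^2\le\tfrac12\min(x^2,|x|).
\]
With $\tau=u^a\asymp h(\theta)$, the remainder in (c) is thus at most $\tau\|\min(\tau\Psi(u)^2,|\Psi(u)|)\|_{L^2(P_0)}$. This is $o(\tau)$ uniformly in $u$, because a compact subset of $L^2$ is uniformly square integrable. \hfill$\Box$

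\section*{Appendix 2: Proof of Lemma \ref{lem:marg}}

The argument combines prior mass and testing bounds, as is usual in Bayesian asymptotics \citep{schwartz,ghosal,marin}. We first record three properties of \eqref{eq:Z}.
\begin{enumerate}
\item[(Z1)] $Z$ is linear and monotone, commutes with mixtures, and satisfies $Z(P_0^n)=1$. In particular, $|Z(\Lambda)-Z(\Lambda')|\le Z(|\Lambda-\Lambda'|)$.
\item[(Z2)] $K_{\by}$ is carried by $\{\bz:|T(\bz)-T(\by)|\le\epsilon_n\}$, almost surely.
\item[(Z3)] $\E Z(\Lambda)\le N\|\Lambda\|$, where $N=1$ if $\epsilon_n=0$ and $N=5^d$ otherwise.
\end{enumerate}
Only (Z3) needs proof. If $\epsilon_n=0$, then $\E Z(\Lambda)$ is the integral of the density of $S$ under $\Lambda$ over the set where its density under $P_0^n$ is positive. If $\epsilon_n>0$, let $G$ be the law of $T(\by)$. Fubini's theorem gives
\begin{equation}\label{eq:fubini}
\E Z(\Lambda)=\int\Lambda(\mathrm{d}\bz)\int_{B(T(\bz),\epsilon_n)}\frac{G(\mathrm{d}t)}{G(B(t,\epsilon_n))}.
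\end{equation}
We use a covering argument familiar from kernel regression \citep{devroye}. A ball of radius $\epsilon_n$ is covered by $5^d$ balls of radius $\epsilon_n/2$. Each small ball is contained in $B(t,\epsilon_n)$ for all of its points $t$, so it contributes at most $1$ to the inner integral. This proves (Z3).

Since $f$ is bounded, Hoeffding's inequality gives, for every law $P$ and every $x\ge0$,
\begin{equation}\label{eq:hoeff}
P^n\Big\{\Big|T-\int f\dd P\Big|\ge x/\sqrt n\Big\}\le Ce^{-cx^2}.
\end{equation}

\emph{Proof of (a).} For $0<r\le1$, let $v=V(r/\sqrt n)$ and $\Lambda'=\int_{h\le r/\sqrt n}P_\theta^n\,\pi(\mathrm{d}\theta)$. By \eqref{eq:prod}, $\|\Lambda'-vP_0^n\|\le2rv$. By (Z1), $Z_i\ge v-Z(|\Lambda'-vP_0^n|)$. Markov's inequality and (Z3) give
\[
\P(Z_i<v/2)\le4Nr .
\]
Lemma~\ref{lem:geom}(a) gives $v\ge cr^\kappa V_n$. Taking $r$ to be a suitable multiple of $e^{-u/\kappa}$ proves (a) for large $u$, and hence for all $u$.

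\emph{Proof of (b).} Let $b\ge\sup_n\sqrt n\,\epsilon_n$ and $x\ge0$. Put
\[
A_x=\{\bz:|T(\bz)-\mu_0|\le(x+b)/\sqrt n\},\qquad R_x=\max\{1,\,2(x+b)/c_0\}.
\]
If $h(\theta)>R_x/\sqrt n$, then \eqref{eq:faithful} gives $|T-\mu(\theta)|\ge c_0h(\theta)/2$ on $A_x$. By \eqref{eq:hoeff}, $P_\theta^n(A_x)\le Ce^{-cnh^2(\theta)}$. Split the range of $h$ into dyadic shells and use Lemma~\ref{lem:geom}(a). For every $R\ge R_x$, this yields
\begin{equation}\label{eq:tail}
\int_{h>R/\sqrt n}P_\theta^n(A_x)\,\pi(\mathrm{d}\theta)\le\omega(R)V_n,\qquad
\omega(R)=C\sum_{k\ge0}(2^{k+1}R)^\kappa e^{-c4^kR^2}.
\end{equation}
The function $\omega$ is bounded on $[1,\infty)$ and tends to zero at infinity. Adding the region $h\le R_x/\sqrt n$, we obtain $\Lambda_i(A_x)\le C(1+x)^\kappa V_n$.

On the event $|T(\by)-\mu_0|\le x/\sqrt n$, (Z2) gives $Z_i=Z(\one_{A_x}\Lambda_i)$. Hence, by \eqref{eq:hoeff}, (Z3) and Markov's inequality,
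\[
\P(Z_i>e^uV_n)\le Ce^{-cx^2}+C(1+x)^\kappa e^{-u}.
\]
Take $x=\sqrt u$.

\emph{Proof of (c).} By compactness and \eqref{eq:faithful}, $|\mu(\theta)-\mu_0|\ge4\zeta$ on $\Theta$ for some $\zeta>0$. By \eqref{eq:hoeff}, the set $A=\{\bz:|T(\bz)-\mu_0|\le2\zeta\}$ satisfies $\Lambda_i(A)\le Ce^{-cn}$. For large $n$ we have $\epsilon_n\le\zeta$. Then $Z_i=Z(\one_A\Lambda_i)$ unless $|T(\by)-\mu_0|>\zeta$, an event of probability at most $Ce^{-cn}$. Conclude by (Z3) and Markov's inequality. \hfill$\Box$

\section*{Appendix 3: Proof of Lemma \ref{lem:generic}}

The following covering argument is of the kind used by \citet{sauer} and \citet{hunt}.

\begin{lemma}\label{lem:avoid}
Let $D\subset\R^k$. Let $u\mapsto\sigma_u$ map $D$ to the finite signed measures on $\Y$, and be Lipschitz in total variation on bounded subsets of $D$. Under (A3), if $d>k$, then almost surely $\int f\dd\sigma_u\ne0$ for every $u$ with $\sigma_u\ne0$.
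\end{lemma}

\begin{proof}
The coordinates of $\int f\dd\sigma$ are independent centred Gaussian variables with variance
\[
v^2(\sigma)=\sum_l4^{-l}\Big(\int\phi_l\dd\sigma\Big)^2 .
\]
This is positive for $\sigma\ne0$, by (A3) applied to $|\sigma|$. Also, $f$ is almost surely bounded. By taking countable unions, we may therefore assume that $D$ is bounded and that $v(\sigma_u)\ge v_0>0$ on $D$, and work on the event $\sup|f|\le M$.

Partition $D$ into $O(t^{-k})$ sets of diameter at most $t$, and choose a point in each. If $\int f\dd\sigma_u=0$ for some $u$, then $|\int f\dd\sigma_{u'}|\le CMt$ at one of the chosen points $u'$. For each $u'$, this has probability $O(t^d)$. The total probability is $O(t^{d-k})$, which tends to zero with $t$.
\end{proof}

By symmetry, it is enough to prove faithfulness to $\M_1$ at each $P_0\in\M_2$. We show that
\begin{equation}\label{eq:tv}
|\mu_1(\theta)-\mu_0|\ge c\,\|P_{1,\theta}-P_0\|\qquad\text{for all }\theta\in\Theta_1 .
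\end{equation}
If $P_0\in\M_1$, this implies \eqref{eq:faithful} by Lemma~\ref{lem:geom}(b). Otherwise it does so because the right-hand side is bounded below and $h\le\sqrt2$.

Apply Lemma~\ref{lem:avoid} to $(\theta,\theta')\mapsto P_{1,\theta}-P_{2,\theta'}$. Almost surely,
\begin{equation}\label{eq:sep}
\mu_1(\theta)\ne\mu_2(\theta')\quad\text{whenever}\quad P_{1,\theta}\ne P_{2,\theta'} .
\end{equation}
If $p_1=0$ this already gives \eqref{eq:tv}, so assume $p_1\ge1$.

\emph{Analytic models.} We prove the stronger, uniform bound
\begin{equation}\label{eq:uniform}
|\mu_1(\theta)-\mu_2(\theta')|\ge c\,\|P_{1,\theta}-P_{2,\theta'}\|\qquad\text{on }\Theta_1\times\Theta_2 .
\end{equation}
The set of pairs with $P_{1,\theta}=P_{2,\theta'}$ is compact. Near such a pair, with common law $P_*$, the map $\Phi(\theta,\theta')=\rho_1(\theta)-\rho_2(\theta')$ is analytic into $L^2(P_*)$. If it vanishes identically near the pair, \eqref{eq:uniform} is trivial there. Otherwise, apply Lemma~\ref{lem:charts} to the polytope $\Theta_1\times\Theta_2$. In each chart,
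\[
P_{1,\theta}-P_{2,\theta'}=u^a\sigma_u,\qquad\mathrm{d}\sigma_u=\Psi(u)\dd P_*,\qquad u\in[0,1]^{p_1+p_2}.
\]
The map $u\mapsto\sigma_u$ is Lipschitz and vanishes nowhere, even where $u^a=0$. By Lemma~\ref{lem:avoid}, the continuous function $|\int f\dd\sigma_u|/\|\sigma_u\|$ is almost surely positive on the cube, and so it is bounded below. This proves \eqref{eq:uniform} on the image of the chart.

Finitely many such neighbourhoods, chosen independently of $f$, cover the set where the two laws coincide. On the compact complement of their interiors, \eqref{eq:uniform} follows from \eqref{eq:sep}.

\emph{Regular models.} We have
\[
q_\theta-q_{\bar\theta}=\int_0^1(\theta-\bar\theta)^\top\dot q_{\bar\theta+t(\theta-\bar\theta)}\dd t .
\]
The derivative is continuous and injective at each point. So $\Theta_1$ is covered by finitely many sets $U$ on which $\|P_{1,\theta}-P_{1,\bar\theta}\|\ge c|\theta-\bar\theta|$.

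For each such $U$, let $D$ be the set of $\theta'\in\Theta_2$ such that $P_{2,\theta'}=P_{1,\tau(\theta')}$ for some $\tau(\theta')\in U$. The map $\tau$ is well defined and Lipschitz on $D$. Apply Lemma~\ref{lem:avoid} on $D\times\R^{p_1}\subset\R^{p_1+p_2}$ to the measures with densities $v^\top\dot q_{1,\tau(\theta')}$, which are non-zero for $v\ne0$. It follows that, almost surely, the derivative of $\mu_1$ is injective at every $\theta_*$ with $P_{1,\theta_*}\in\M_2$.

Now fix $P_0\in\M_2$. Near each of the finitely many $\theta_*$ with $P_{1,\theta_*}=P_0$, we have $|\mu_1(\theta)-\mu_0|\ge c|\theta-\theta_*|$, which gives \eqref{eq:tv} there. Elsewhere, \eqref{eq:tv} follows from \eqref{eq:sep} and compactness. \hfill$\Box$

\section*{Appendix 4: Proof of Theorem \ref{thm:exact}}

For each $k$ and $\delta>0$, the events $\sup|f_j-\phi_k|<\delta$, $j\ge1$, are independent and have the same positive probability. So, almost surely, every $\phi_k$ is a uniform limit of functions $f_j$. By (A3), the span of the $f_j$ is then dense in $L^2(P_0)$ for every $P_0$.

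Let $f^\circ=(f_1,\dots,f_{2p_i+1})$, with average $T^\circ$ and true mean $\mu_0^\circ$. By Lemma~\ref{lem:generic} for the pair $(\M_i,\M_i)$, $f^\circ$ is almost surely faithful to $\M_i$ at all of its points. Fix a sequence with these two properties.

We prove the first property in the definition of negligibility. When $b=0$, the bounds below hold uniformly over all statistics $S$ that determine the first $d$ averages. Taking $S$ to be the first $d_n$ averages gives the second property. Taking $S(\by)=\by$ gives the statement about $Z_i^*$ in (b).

\subsection*{A version of (Z3) whose constant is free of $d$}

Fix $d$ and $\eta>0$. We claim that, for all small enough $b\ge0$, there are events $F_n$ with $\P(F_n)\ge1-\eta$ such that, for large $n$,
\begin{equation}\label{eq:two}
\E[\one_{F_n}Z(\Lambda)]\le2\|\Lambda\|\qquad\text{for all }\Lambda .
\end{equation}
For $b=0$ this is (Z3). For $b>0$, let $G_n$ be the law of $t_n=\sqrt n\,(T(\by)-\mu_0)$, and take $F_n=\{|t_n|\le M\}$ with $M$ large. The law $G_n$ is carried by the range $H$ of the covariance matrix of $f$ under $P_0$. As in \eqref{eq:fubini}, we have to bound
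\[
\int_{B(w,b)\cap B(0,M)}\frac{G_n(\mathrm{d}t)}{G_n(B(t,b))}
\]
uniformly in $w$. If $H=\{0\}$, this is at most $1$. Otherwise, projecting $w$ on $H$ can only increase the integral, so we may take $w\in H$ and $|w|\le M+b$. The integral is at most
\[
\sup\{G_n(B(w,b))/G_n(B(t,b)):t\in H,\ |t-w|\le b\}.
\]
The laws $G_n$ converge weakly to a Gaussian law with a positive continuous density on $H$. Spheres are null for that law, so the convergence is uniform over balls of radius $b$ centred in a compact subset of $H$. As $n\to\infty$, the ratios above are thus bounded by the largest ratio of values of this density at two points of $H\cap B(0,M+3b)$ within distance $b$. That ratio tends to $1$ as $b\to0$, which proves \eqref{eq:two}.

\subsection*{Proof of (a)}

Put $D_\theta=|Z(P_\theta^n)-Z^*(P_\theta^n)|$ and $\Delta=\int D_\theta\,\pi(\mathrm{d}\theta)/Z_i^*$. Then $|Z_i/Z_i^*-1|\le\Delta$, and the $L^1$ distance between the two posteriors is at most $2\Delta$. We show that $\Delta$ is negligible.

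Fix $\eta>0$, and let $b\le1$ and $d\ge2p_i+1$. By Lemma~\ref{lem:marg}(a), there is $c_\eta>0$ with $\P(Z_i^*<c_\eta V_n)\le\eta$. Choose $x$ so that $E_n=\{|T^\circ(\by)-\mu_0^\circ|\le x/\sqrt n\}$ has probability at least $1-\eta$. Neither $c_\eta$ nor $x$ depends on $d$ or $b$.

\emph{Distant parameters.} Define $A_x$ and $R_x$ as in Appendix 2, for $f^\circ$ and with $b=1$. On $E_n$, replacing $P_\theta^n$ by $\one_{A_x}P_\theta^n$ changes neither $Z(P_\theta^n)$ nor $Z^*(P_\theta^n)$. By \eqref{eq:two}, (Z3) for $Z^*$, and \eqref{eq:tail}, for $R\ge R_x$,
\begin{equation}\label{eq:far}
\E\Big[\one_{E_n\cap F_n}\int_{h>R/\sqrt n}D_\theta\,\pi(\mathrm{d}\theta)\Big]\le3\omega(R)V_n .
\end{equation}
The function $\omega$ depends on $f^\circ$ but not on $d$.

\emph{Nearby parameters.} Let $\Pi_d$ be the orthogonal projection of $L^2(P_0)$ on the span of the coordinates of $f-\mu_0$. Since $\mathcal S$ is compact and its elements have mean zero,
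\[
\delta_d=\sup_{s\in\mathcal S}\|s-\Pi_ds\|_{L^2(P_0)}\longrightarrow0\qquad\text{as }d\to\infty .
\]
For $h(\theta)\le R/\sqrt n$, choose $\beta_\theta\in\R^d$ such that
\[
\beta_\theta^\top(f-\mu_0)=\sqrt n\,h(\theta)\,\Pi_ds_\theta\quad P_0\text{-almost surely},\qquad|\beta_\theta|\le C_dR,
\]
where $C_d$ depends on $d$. Let $\widetilde P_\theta$ have density proportional to $\exp\{\beta_\theta^\top(f-\mu_0)/\sqrt n\}$ with respect to $P_0$. Since $f$ is bounded, the square root of this density equals $1+\frac12h(\theta)\Pi_ds_\theta+O(1/n)$, uniformly in $\theta$ and in the observation. Lemma~\ref{lem:geom}(c) and \eqref{eq:prod} then give, uniformly in $\theta$,
\[
\|P_\theta^n-\widetilde P_\theta^n\|\le R\delta_d+o(1).
\]

The density $\psi_\theta(\bz)$ of $\widetilde P_\theta^n$ with respect to $P_0^n$ is proportional to $\exp\{\sqrt n\,\beta_\theta^\top T(\bz)\}$. We have $Z^*(\widetilde P_\theta^n)=\psi_\theta(\by)$, which has expectation one. By (Z2), $Z(\widetilde P_\theta^n)$ lies between $e^{-|\beta_\theta|b}\psi_\theta(\by)$ and $e^{|\beta_\theta|b}\psi_\theta(\by)$. The triangle inequality, (Z1), (Z3) and \eqref{eq:two} now give
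\begin{equation}\label{eq:near}
\E[\one_{F_n}D_\theta]\le3R\delta_d+e^{C_dRb}-1+o(1).
\end{equation}

\emph{Conclusion.} Combine \eqref{eq:far} and \eqref{eq:near} with $V(R/\sqrt n)\le CR^\kappa V_n$, where $C$ does not depend on $d$. This gives
\[
\limsup_n\frac1{V_n}\E\Big[\one_{E_n\cap F_n}\int D_\theta\,\pi(\mathrm{d}\theta)\Big]
\le3\omega(R)+CR^\kappa\big(3R\delta_d+e^{C_dRb}-1\big).
\]
Choose $R$ large, then any large $d$, and then any small $b$, so that the right-hand side is at most $c_\eta\eta^2$. Markov's inequality gives $\limsup_n\P(\Delta>\eta)\le4\eta$. As $\eta$ is arbitrary, this proves (a).

\subsection*{Proof of (b)}

\emph{Upper bound.} Fix $\eta>0$. The Donsker--Varadhan formula states that
\[
\KL(P_0,P_\theta)=\sup_{g\text{ bounded}}\Big\{\int g\dd P_0-\log\int e^g\dd P_\theta\Big\}.
\]
For each $\theta$, some $g$ makes the expression in braces exceed $K_i-\eta$. By (A3) and bounded convergence, $g$ can be taken in the span of the $\phi_k$, and then in the span of the $f_j$. The inequality persists in a neighbourhood of $\theta$. By compactness, for every large enough $d$ there is a finite set $\mathcal B\subset\R^d$ such that each $\theta$ admits $\beta\in\mathcal B$ with
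\[
\beta^\top\mu_0-\log\int e^{\beta^\top f}\dd P_\theta>K_i-\eta .
\]
Choose $\zeta>0$ with $2\zeta|\beta|\le\eta$ on $\mathcal B$, and let $A=\{\bz:|T(\bz)-\mu_0|\le2\zeta\}$. Chernoff's bound gives $P_\theta^n(A)\le e^{-n(K_i-2\eta)}$ for all $\theta$. With probability tending to one, $Z_i=Z(\one_A\Lambda_i)$. By (Z3) and Markov's inequality, $Z_i\le e^{-n(K_i-3\eta)}$ with probability tending to one.

\emph{Lower bound.} Let $U=\{\theta:\KL(P_0,P_\theta)<K_i+\eta\}$. Jensen's inequality gives
\[
\log Z_i^*\ge\log\pi(U)+\sum_{j=1}^n\frac1{\pi(U)}\int_U\log\frac{q_\theta}{q_0}(y_j)\,\pi(\mathrm{d}\theta).
\]
The summands are integrable, since $\int|\log(q_\theta/q_0)|\dd P_0\le\KL(P_0,P_\theta)+2$. Their mean is at least $-K_i-\eta$. With $x_n=e^{-n(K_i+2\eta)}$, the law of large numbers gives $\P(Z_i^*<x_n)\to0$.

Let $\Lambda'$ be the restriction of $P_0^n$ to $\{Z_i^*<x_n\}$. Then $\Lambda_i\ge x_n(P_0^n-\Lambda')$, so $Z_i\ge x_n\{1-Z(\Lambda')\}$. By (Z3),
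\[
\P(Z_i<x_n/2)\le2N\,\P(Z_i^*<x_n)\longrightarrow0 .
\]
Together with the upper bound, this proves (b). \hfill$\Box$

\section*{Appendix 5: Proofs of Theorem \ref{thm:lower} and Example \ref{ex:signs}}

\begin{lemma}\label{lem:finite}
Let $\Y$ be finite and let an analytic model satisfy (A1). Suppose that $P_0$ and all the $P_\theta$ give positive mass to every point. Let $f$ be arbitrary, with $\mu_0\in\mu(\Theta)$, and put $W(r)=\pi\{\theta:|\mu(\theta)-\mu_0|\le r\}$. Then $W(r)\ge cr^p$ for $r\le1$. For $\epsilon_n=b/\sqrt n$ with $b>0$, the acceptance probability satisfies
\[
\log\alpha=\log W(n^{-1/2})+O_P(1).
\]
\end{lemma}

\begin{proof}
The proof of Lemma~\ref{lem:geom}(a) applies with $\Phi=\mu-\mu_0$ and with $|\Phi|$ in place of $h$. So $W$ has both properties stated there. Let $t_n=\sqrt n\,(T(\by)-\mu_0)$, which is tight. The shell argument leading to \eqref{eq:tail}, with the same substitution, gives $\alpha\le C_xW(n^{-1/2})$ when $|t_n|\le x$.

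For the lower bound, let $H$ be the span of the differences $f(y)-f(y')$. It contains $t_n$ and $\mu(\theta)-\mu_0$, and it is the range of the covariance matrix of $f$ under every $P_\theta$. We claim that, for large $n$,
\[
P_\theta^n\{|\sqrt n\,(T-\mu_0)-t|\le b\}\ge c_x>0
\]
whenever $\sqrt n\,|\mu(\theta)-\mu_0|\le1$, $t\in H$ and $|t|\le x$. Otherwise there is a subsequence along which this probability tends to zero while $\theta$, $t$ and $\sqrt n\,(\mu(\theta)-\mu_0)$ converge. By Lindeberg's theorem, $\sqrt n\,(T-\mu_0)$ converges along it to a Gaussian law with support $H$. This law gives positive mass to every ball centred in $H$, a contradiction. Integrating over $\theta$ gives $\alpha\ge c_xW(n^{-1/2})$ when $|t_n|\le x$.
\end{proof}

In Example~\ref{ex:signs}, the function $W(r)$ is of order $r$ for $\M_1$ and $r^{2/3}$ for $\M_2$, while $V(r)$ is of order $r$ and $r^2$ respectively. The orders stated there follow from Lemma~\ref{lem:finite} for $B^T_{12}$, and from Lemmas~\ref{lem:marg} and~\ref{lem:generic} for $B_{12}$.

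\emph{Proof of Theorem~\ref{thm:lower}.} Let $k=p_1+p_2$. In $\R^{k+1}=\R^{p_1}\times\R^{p_2}\times\R$, consider the disjoint spheres
\[
\Sigma_1=\{(x,0,s):|x|^2+s^2=1\},\qquad\Sigma_2=\{(0,x',t):|x'|^2+(t-1)^2=1\}.
\]
If $p_1=0$, keep only the point of $\Sigma_1$ with $s=1$.

We first show that every line through the origin meets $\Sigma_1-\Sigma_2$. Let $(v,v',w)\ne0$ span the line. If $v=0$ and $v'=0$, use $(0,0,1)-(0,0,0)$. Otherwise, for $\vartheta\in[0,\pi]$, put $r=\sin\vartheta/\max(|v|,|v'|)$ and
\[
(s,t)=
\begin{cases}
\big(\cos\vartheta,\ 1-\sqrt{1-r^2|v'|^2}\big)&\text{if }|v|\ge|v'|,\\[2pt]
\big(\sqrt{1-r^2|v|^2},\ 1-\cos\vartheta\big)&\text{if }|v|<|v'|.
\end{cases}
\]
Then $(rv,0,s)\in\Sigma_1$ and $(0,-rv',t)\in\Sigma_2$, and their difference is $(rv,rv',s-t)$. The continuous function $s-t-rw$ equals $1$ at $\vartheta=0$ and $-1$ at $\vartheta=\pi$. At one of its zeros, the difference is $r(v,v',w)$.

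Now take $\Y=\{0,1,\dots,k+1\}$. To $\xi\in\R^{k+1}$ associate the law $P_\xi$ with mass $1/(k+2)+\delta\xi_j$ at $j\ge1$ and the remaining mass at $0$. Choose $\delta>0$ so small that all masses are positive on both spheres. Let $\M_i=\{P_\xi:\xi\in\Sigma_i\}$, parametrised by spherical coordinates in $[0,2\pi]^{p_i}$ with the uniform prior. These models are disjoint and analytic, and they satisfy (A1).

For any $f:\Y\to\R^d$ with $d\le k$, the linear part of the affine map $\xi\mapsto\int f\dd P_\xi$ vanishes on a line. That line meets $\Sigma_1-\Sigma_2$, so there are $P\in\M_1$ and $P'\in\M_2$ with $\int f\dd P=\int f\dd P'$. The value of $\mu_0$, and hence the functions $W_1$ and $W_2$ of the two models, are the same for $P_0=P$ and for $P_0=P'$. Lemma~\ref{lem:finite} gives the result with
\[
a_n=\log W_1(n^{-1/2})-\log W_2(n^{-1/2})=O(\log n).\tag*{$\Box$}
\]

\begin{thebibliography}{99}

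\bibitem[Amir et~al.(2023)]{amir}
Amir, T., S.~Gortler, I.~Avni, R.~Ravina and N.~Dym (2023). Neural injective functions for multisets, measures and graphs via a finite witness theorem. \emph{Advances in Neural Information Processing Systems} 36.

\bibitem[Atiyah(1970)]{atiyah}
Atiyah, M.~F. (1970). Resolution of singularities and division of distributions. \emph{Communications on Pure and Applied Mathematics} 23, 145--150.

\bibitem[Birbrair et~al.(2020)]{birbrair}
Birbrair, L., A.~Fernandes and Z.~Jelonek (2020). On the extension of bi-Lipschitz mappings. arXiv:2001.00753.

\bibitem[Devroye and Wagner(1980)]{devroye}
Devroye, L. and T.~J. Wagner (1980). Distribution-free consistency results in nonparametric discrimination and regression function estimation. \emph{Annals of Statistics} 8, 231--239.

\bibitem[Didelot et~al.(2011)]{didelot}
Didelot, X., R.~Everitt, A.~Johansen and D.~Lawson (2011). Likelihood-free estimation of model evidence. \emph{Bayesian Analysis} 6, 49--76.

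\bibitem[Drton and Plummer(2017)]{drton}
Drton, M. and M.~Plummer (2017). A Bayesian information criterion for singular models. \emph{Journal of the Royal Statistical Society, Series B} 79, 323--380.

\bibitem[Frazier et~al.(2018)]{frazier18}
Frazier, D.~T., G.~M. Martin, C.~P. Robert and J.~Rousseau (2018). Asymptotic properties of approximate Bayesian computation. \emph{Biometrika} 105, 593--607.

\bibitem[Frazier et~al.(2020)]{frazier20}
Frazier, D.~T., C.~P. Robert and J.~Rousseau (2020). Model misspecification in approximate Bayesian computation: consequences and diagnostics. \emph{Journal of the Royal Statistical Society, Series B} 82, 421--444.

\bibitem[Ghosal and van~der Vaart(2007)]{ghosal}
Ghosal, S. and A.~van~der Vaart (2007). Convergence rates of posterior distributions for noniid observations. \emph{Annals of Statistics} 35, 192--223.

\bibitem[Grazian(2024)]{grazian}
Grazian, C. (2024). Approximate Bayesian computation with statistical distances for model selection. arXiv:2410.21603.

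\bibitem[Grelaud et~al.(2009)]{grelaud}
Grelaud, A., C.~P. Robert, J.-M. Marin, F.~Rodolphe and J.-F. Taly (2009). ABC likelihood-free methods for model choice in Gibbs random fields. \emph{Bayesian Analysis} 4, 317--336.

\bibitem[Hironaka(1964)]{hironaka}
Hironaka, H. (1964). Resolution of singularities of an algebraic variety over a field of characteristic zero, I and II. \emph{Annals of Mathematics} 79, 109--326.

\bibitem[Hunt and Kaloshin(1999)]{hunt}
Hunt, B.~R. and V.~Y. Kaloshin (1999). Regularity of embeddings of infinite-dimensional fractal sets into finite-dimensional spaces. \emph{Nonlinearity} 12, 1263--1275.

\bibitem[Li and Fearnhead(2018)]{li}
Li, W. and P.~Fearnhead (2018). On the asymptotic efficiency of approximate Bayesian computation estimators. \emph{Biometrika} 105, 285--299.

\bibitem[Liu and Shao(2003)]{liu}
Liu, X. and Y.~Shao (2003). Asymptotics for likelihood ratio tests under loss of identifiability. \emph{Annals of Statistics} 31, 807--832.

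\bibitem[Marin et~al.(2014)]{marin}
Marin, J.-M., N.~S. Pillai, C.~P. Robert and J.~Rousseau (2014). Relevant statistics for Bayesian model choice. \emph{Journal of the Royal Statistical Society, Series B} 76, 833--859. arXiv:1110.4700.

\bibitem[Nickl and P\"otscher(2010)]{nickl}
Nickl, R. and B.~M. P\"otscher (2010). Efficient simulation-based minimum distance estimation and indirect inference. \emph{Mathematical Methods of Statistics} 19, 327--364.

\bibitem[Prangle et~al.(2014)]{prangle}
Prangle, D., P.~Fearnhead, M.~P. Cox, P.~J. Biggs and N.~P. French (2014). Semi-automatic selection of summary statistics for ABC model choice. \emph{Statistical Applications in Genetics and Molecular Biology} 13, 67--82.

\bibitem[Pudlo et~al.(2016)]{pudlo}
Pudlo, P., J.-M. Marin, A.~Estoup, J.-M. Cornuet, M.~Gautier and C.~P. Robert (2016). Reliable ABC model choice via random forests. \emph{Bioinformatics} 32, 859--866.

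\bibitem[Robert et~al.(2011)]{robert}
Robert, C.~P., J.-M. Cornuet, J.-M. Marin and N.~S. Pillai (2011). Lack of confidence in approximate Bayesian computation model choice. \emph{Proceedings of the National Academy of Sciences} 108, 15112--15117.

\bibitem[Sauer et~al.(1991)]{sauer}
Sauer, T., J.~A. Yorke and M.~Casdagli (1991). Embedology. \emph{Journal of Statistical Physics} 65, 579--616.

\bibitem[Schwartz(1965)]{schwartz}
Schwartz, L. (1965). On Bayes procedures. \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und verwandte Gebiete} 4, 10--26.

\bibitem[Shalizi(2021)]{shalizi}
Shalizi, C.~R. (2021). A note on simulation-based inference by matching random features. arXiv:2111.09220.

\bibitem[Sontag(2002)]{sontag}
Sontag, E.~D. (2002). For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{Journal of Nonlinear Science} 12, 553--583.

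\bibitem[van~der Vaart(1998)]{vdv}
van~der Vaart, A.~W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

\bibitem[Watanabe(2009)]{watanabe}
Watanabe, S. (2009). \emph{Algebraic Geometry and Statistical Learning Theory}. Cambridge University Press.

\bibitem[Wieck-Sosa and Shalizi(2026a)]{wsa}
Wieck-Sosa, M. and C.~R. Shalizi (2026a). Dynamic models with $p$ parameters are identified by $2p+1$ random features. arXiv:2607.16035.

\bibitem[Wieck-Sosa and Shalizi(2026b)]{wsb}
Wieck-Sosa, M. and C.~R. Shalizi (2026b). Estimating dynamic models by matching random features. arXiv:2607.21916.

\bibitem[Wieck-Sosa and Shalizi(2026c)]{wsc}
Wieck-Sosa, M. and C.~R. Shalizi (2026c). Compressed simulation-based inference: neural posterior estimation for massive data via low-dimensional sketches. arXiv:2611.21286.

\end{thebibliography}
\end{document}
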